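\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\cl}{\mathrm{cl}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Hitchin spheres in the Gromoll filtration\\
via the Bott manifold and Moore spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Crowley, Schick and Steimle that the
$\alpha$-invariant $\pi_{n-7}\Diff(D^6,\partial)\to KO_n=\Z/2$ is split
surjective for all $n\geq 9$ with $n\equiv 1,2\pmod 8$. It rests on two
observations: (a) the obstruction to lifting the normal invariant of the Bott
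manifold from $G/O$ to $PL_6/O_6$ is divisible by $4$; (b) every homotopy class
of maps out of a mod~$2$ Moore space is annihilated by $4$.
\end{abstract}

\section{Introduction}

This note concerns families of diffeomorphisms of the $6$-disk which are
detected by the index of the Dirac operator.

A family of diffeomorphisms of $D^k$, parametrized by $D^{n-k}$ and trivial
near both boundaries, is in particular a diffeomorphism of $D^n$. This defines
\[
\lambda\colon \pi_{n-k}\Diff(D^k,\partial)\to
\pi_0\Diff(D^n,\partial)=:\Gamma^{n+1},
\]
and the images $\Gamma^{n+1}_{(k)}$ of these homomorphisms form the Gromoll
filtration \cite{G}. Clutching gives a homomorphism
$\cl\colon\Gamma^{n+1}\to\Theta_{n+1}$ to the group of homotopy spheres. The
spheres in $\cl(\Gamma^{n+1}_{(k)})$ are said to have \emph{disk of origin at
most $k$}. The Dirac index is a ring homomorphism
$\alpha\colon\Omega^{\Spin}_*\to KO_*$. We keep the letter $\alpha$ for its
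composite with any of the natural maps to spin bordism, for instance those from
$\Gamma^{n+1}$, from $\Theta_{n+1}$, and from
$\pi^s_*\cong\Omega^{\mathrm{fr}}_*$.

We give a new proof of the main theorem of \cite{CSS}.

\begin{theorem}[Crowley--Schick--Steimle]\label{thm:main}
Let $j\geq1$ and $\epsilon\in\{1,2\}$. The composite
\[
\pi_{8j-7+\epsilon}\Diff(D^6,\partial)\xrightarrow{\ \lambda\ }
\Gamma^{8j+\epsilon}_{(6)}\xrightarrow{\ \alpha\ }KO_{8j+\epsilon}=\Z/2
\]
is split surjective. In particular, $\Theta_{8j+\epsilon}$ contains an element
of order two with non-zero $\alpha$-invariant and disk of origin at most $6$.
\end{theorem}

Hitchin \cite{H} showed how such classes lead to harmonic spinors and to
non-trivial families of metrics of positive scalar curvature; see
\cite[\S\S1.1--1.2]{CSS} for the consequences of Theorem~\ref{thm:main}.
Crowley and Schick \cite{CS} had earlier treated $D^7$ and $\epsilon=2$ by
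composition products, a technique going back to \cite{ABK,BL}. Further results
on the Gromoll filtration, some of which take Theorem~\ref{thm:main} as input,
are due to Wang \cite{W}. The other theorems of \cite{CSS}, on $bP$-spheres,
$\mathrm{Im}(J)$-spheres and $\pi_*PL_m$, are not treated here.

\subsection{Lifting normal invariants}

Put $X:=PL_6/O_6$, and let $q$ be the composite of the canonical maps
\[
X\xrightarrow{\ S\ }PL/O\xrightarrow{\ p\ }G/O .
\]
Maps and homotopies are based, and $\Sigma$ denotes suspension. We quote four
results. All of them predate \cite{CSS}, and the signs in the identifications
will not matter.

\begin{itemize}
\item[(A)] \emph{Smoothing theory} (Morlet; see \cite[Theorem 4.4]{BL} and
\cite[Lemmas 2.5 and 2.7]{CS}). For $n\geq7$ there are isomorphisms
$\pi_{n-7}\Diff(D^6,\partial)\cong\pi_n(X)$ and $\Theta_n\cong\pi_n(PL/O)$
which turn $\cl\circ\lambda$ into $S_*$.

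\item[(B)] \emph{Pseudoisotopy} (Smale \cite{Sm}, Cerf \cite{Ce}; see
\cite[\S1]{CS}). For $n\geq7$ the map $\cl\colon\Gamma^n\to\Theta_n$ is an
isomorphism and $\Gamma^n_{(n-2)}=\Gamma^n$. By (A), it follows that $S_*$ is
bijective on $\pi_7$ and surjective on $\pi_8$.

\item[(C)] \emph{The Kervaire--Milnor sequence} (\cite{KM},
\cite[Theorem 6.48]{L}). For $n\geq 7$, classes $x\in\pi_n(G/O)$ correspond to
normal bordism classes of degree one normal maps $N_x\to S^n$. If $x$ is the
image under $p_*$ of a homotopy sphere, then $N_x$ may be taken to be that
homotopy sphere. The exact sequence
$\pi_8(G/O)\to\pi_8(G/PL)\to\pi_7(PL/O)$ is isomorphic to
\[
\pi_8(G/O)\xrightarrow{\ x\,\mapsto\,\sign(N_x)/8\ }\Z\longrightarrow
\Theta_7\cong\Z/28 .
\]

\item[(D)] \emph{Adams' elements} (\cite[Theorem 1.2]{A}, desuspended in
\cite[Lemma 2.14]{CS}). For each $i\geq0$ there is
$\mu_{8i+1}\in\pi_{8i+6}(S^5)$ with $2\mu_{8i+1}=0$ whose stable class has
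non-zero $\alpha$-invariant in $KO_{8i+1}$. For $i=0$ it is the Hopf map
$\eta$.
\end{itemize}

The manifold $N_x$ is spin because its normal bundle is pulled back from $S^n$,
and we set $\alpha(x):=\alpha(N_x)$. By (A) and (C), the $\alpha$-invariant on
$\pi_{n-7}\Diff(D^6,\partial)\cong\pi_n(X)$ is $\alpha\circ q_*$. By exactness
in (C), we can fix a class
\[
b\in\pi_8(G/O)\quad\text{with image}\quad 28\in\Z\cong\pi_8(G/PL).
\]
The manifold $B:=N_b$, of signature $224$, is the almost parallelizable Bott
manifold.

\begin{theorem}\label{thm:lift}
Let $k\geq1$ and let $f\in\pi_{k+7}(S^7)$ satisfy $2f=0$.
\begin{itemize}
\item[(a)] There is $y\in\pi_{k+8}(X)$ with $2y=0$ and
$q_*(y)=b\circ\Sigma f$.
\item[(b)] If $\alpha(f)\neq0$, then $\alpha(b\circ\Sigma f)\neq0$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k=8j-8+\epsilon$. Take $f=\Sigma^2\mu_{8j-7}$ if $\epsilon=1$, and
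$f=\Sigma^2\mu_{8j-7}\circ\eta$ if $\epsilon=2$. In both cases
$f\in\pi_{k+7}(S^7)$ and $2f=0$. We also have $\alpha(f)\neq0$, by (D) and
because multiplication by $\alpha(\eta)$ maps $KO_{8j-7}$ isomorphically onto
$KO_{8j-6}$. Theorem~\ref{thm:lift} now provides
\[
y\in\pi_{8j+\epsilon}(X)\cong\pi_{8j-7+\epsilon}\Diff(D^6,\partial)
\]
with $2y=0$ and $\alpha(y)\neq0$. Sending the generator of $KO_{8j+\epsilon}$
to $y$ splits $\alpha$, and $\cl(\lambda(y))$ is the required homotopy sphere.
\end{proof}

\subsection{Comparison with the original proof}

The passage to $PL_6/O_6$, the use of Adams' elements and of Moore spaces, and
the role of a class in $\pi_8(G/O)$ with odd $\hat A$-genus all come from
\cite{CSS}. That proof starts in $X$, with a Toda bracket on the element of
order two in $\pi_7(X)$, and then has two things to establish. The
$\alpha$-invariant of the bracket is found by a snake lemma argument comparing
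the mod~$2$ homotopy groups of $PL/O$, $G/O$ and $G/PL$. An element of order
two in the bracket is found by a separate argument, which determines the
extension in mod~$2$ homotopy and needs a desuspension of $f$.

We start in $G/O$ instead and lift to $X$, which removes both steps. The
$\alpha$-invariant is known in advance, since it is that of a product with $B$.
The lift has order at most two automatically, since it is carried by the bottom
cell of a mod~$2$ Moore space. Apart from the construction of Adams' elements,
which both proofs quote, no Toda bracket occurs.

Section~\ref{sec:prelim} contains two standard lemmas and the proof of
Theorem~\ref{thm:lift}(b). Section~\ref{sec:lift} proves
Theorem~\ref{thm:lift}(a).

\section{Moore spaces and the $\alpha$-invariant}\label{sec:prelim}

\subsection{Maps from Moore spaces to $S^7$}

For $m\geq3$ let $M_m:=S^m\cup_2e^{m+1}$.

\begin{lemma}\label{lem:moore}
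Let $f\in\pi_m(S^7)$ satisfy $2f=0$, and let $d\colon S^7\to S^7$ have degree
$4$. Then $f$ extends to a map $\bar f\colon M_m\to S^7$, and $d\circ\bar f$ is
null-homotopic.
\end{lemma}

\begin{proof}
The cofibration $S^m\xrightarrow{\iota}M_m\xrightarrow{c}S^{m+1}$ is a double
suspension, so it gives an exact sequence of abelian groups
\[
0\to\pi_{m+1}(S^7)/2\xrightarrow{\ c^*\ }[M_m,S^7]
\xrightarrow{\ \iota^*\ }\pi_m(S^7)\xrightarrow{\ 2\ }\pi_m(S^7).
\]
Hence $\bar f$ exists, $2\bar f$ lies in the image of $c^*$, and $4\bar f=0$.
As $S^7$ is an $H$-space, addition in $[M_m,S^7]$ is also given by pointwise
multiplication. Thus $4\bar f$ is the composite of $\bar f$ with the fourth
power map of $S^7$, and that map has degree $4$.
\end{proof}

\subsection{The $\alpha$-invariant of a composition}

The following product formula is well known; compare \cite[\S2.3]{CSS}. We
include a proof.

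\begin{lemma}\label{lem:product}
Let $x\in\pi_n(G/O)$ and $h\in\pi_{n+k}(S^n)$, with $n\geq7$ and $k\geq1$. Then
$\alpha(x\circ h)=\alpha(x)\cdot\alpha(h)$.
\end{lemma}

\begin{proof}
The class $x$ is represented by a vector bundle $\xi$ over $S^n$, of large rank
$r$, with a fibre homotopy trivialization. The trivialization orients $\xi$ and
gives a map of Thom spaces $t\colon S^n_+\wedge S^r\to T(\xi)$. The manifold
$N_x\subset S^n\times\R^r$ is the transverse preimage under $t$ of the zero
section. Composing $t$ with the map $T(\xi)\to\MSpin(r)$ given by the unique
spin structure on $\xi$, we obtain
\[
\theta(x)\in\MSpin^0(S^n)
=\MSpin^0(\mathrm{pt})\oplus\widetilde{\MSpin}{}^0(S^n)
=\Omega_0^{\Spin}\oplus\Omega_n^{\Spin}.
\]
By the Pontryagin--Thom construction, and since $S^n$ is a spin boundary,
$\theta(x)=(1,[N_x])$.

The construction commutes with pullback, so $\theta(x\circ h)=h^*\theta(x)$. On
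the reduced summand, $h^*$ is multiplication by the stable class of $h$. So if
$W$ is a framed manifold representing that class, then
$[N_{x\circ h}]=\pm[N_x\times W]$ in $\Omega^{\Spin}_{n+k}$. Now apply the ring
homomorphism $\alpha$. The sign disappears because $\alpha(h)$ is torsion and
all torsion in $KO_*$ has exponent two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}(b)]
The normal bundle of $B$ is pulled back from $S^8$, so $p_1(B)=0$. Therefore
$\sign(B)=\frac{7}{45}\,p_2[B]$ and $\hat A(B)=-\frac{1}{1440}\,p_2[B]$, which
gives
\[
\hat A(B)=-\sign(B)/224=-1.
\]
In dimension $8$ the $\alpha$-invariant is the $\hat A$-genus
\cite[II.7]{LM}, so $\alpha(b)$ generates $KO_8$. By Bott periodicity,
multiplication by $\alpha(b)$ is an isomorphism $KO_k\to KO_{k+8}$.
Lemma~\ref{lem:product} gives
$\alpha(b\circ\Sigma f)=\alpha(b)\cdot\alpha(f)\neq0$.
\end{proof}

\section{Lifting to $PL_6/O_6$}\label{sec:lift}

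Let $F$ be the homotopy fibre of $q\colon X\to G/O$, so that there is a fibre
sequence
\begin{equation}\label{eq:fibre}
\Omega X\xrightarrow{\ \Omega q\ }\Omega(G/O)\xrightarrow{\ \delta\ }F .
\end{equation}
Write $\hat b\colon S^7\to\Omega(G/O)$ for the adjoint of $b$. The class
$\delta\circ\hat b\in\pi_7(F)$ is the obstruction to lifting $b$ to $X$.

\begin{lemma}\label{lem:four}
The class $\delta\circ\hat b$ is divisible by $4$ in $\pi_7(F)$.
\end{lemma}

\begin{proof}
The homotopy fibre of $p$ is $\Omega(G/PL)$. Since $S$ is a map over $G/O$, it
induces a map of exact sequences
\[
\minCDarrowwidth14pt
\begin{CD}
\pi_8(X) @>>> \pi_8(G/O) @>{\delta_*}>> \pi_7(F) @>>> \pi_7(X) @>>> \pi_7(G/O)\\
@VV{S_*}V @| @VVV @VV{S_*}V @|\\
\pi_8(PL/O) @>>> \pi_8(G/O) @>>> \pi_8(G/PL) @>>> \pi_7(PL/O) @>>> \pi_7(G/O).
\end{CD}
\]
By (B), the first vertical map is surjective and the fourth is bijective. The
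five lemma shows that the middle one is an isomorphism $\pi_7(F)\cong\Z$. By
the choice of $b$, it sends $\delta\circ\hat b$ to $\pm28$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}(a)]
By Lemma~\ref{lem:four} we have $\delta\circ\hat b\simeq z\circ d$, for some
$z\colon S^7\to F$ and a map $d\colon S^7\to S^7$ of degree $4$. Extend $f$ to
$\bar f\colon M_{k+7}\to S^7$. Lemma~\ref{lem:moore} gives
\[
\delta\circ\hat b\circ\bar f\;\simeq\;z\circ d\circ\bar f\;\simeq\;* .
\]
By \eqref{eq:fibre}, there is therefore a map $g\colon M_{k+7}\to\Omega X$ with
$\Omega q\circ g\simeq\hat b\circ\bar f$. Let
\[
y:=[g|_{S^{k+7}}]\in\pi_{k+7}(\Omega X)=\pi_{k+8}(X).
\]
Then $2y=0$, because the top cell of $M_{k+7}$ is attached by a map of degree
two. Finally, $q_*(y)$ is adjoint to $\hat b\circ f$, so
$q_*(y)=b\circ\Sigma f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J.~F.~Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5}
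(1966), 21--71.

\bibitem{ABK} P.~Antonelli, D.~Burghelea and P.~J.~Kahn, \emph{Gromoll groups,
$\Diff\,S^n$ and bilinear constructions of exotic spheres}, Bull. Amer. Math.
Soc. \textbf{76} (1970), 772--777.

\bibitem{BL} D.~Burghelea and R.~Lashof, \emph{The homotopy type of the space
of diffeomorphisms. I, II}, Trans. Amer. Math. Soc. \textbf{196} (1974), 1--36
and 37--50.

\bibitem{Ce} J.~Cerf, \emph{La stratification naturelle des espaces de
fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la
pseudo-isotopie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{39} (1970),
5--173.

\bibitem{CS} D.~Crowley and T.~Schick, \emph{The Gromoll filtration,
$KO$-characteristic classes and metrics of positive scalar curvature}, Geom.
Topol. \textbf{17} (2013), 1773--1789.

\bibitem{CSS} D.~Crowley, T.~Schick and W.~Steimle, \emph{Harmonic spinors and
metrics of positive curvature via the Gromoll filtration and Toda brackets},
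J. Topol. \textbf{11} (2018), 1077--1099; arXiv:1612.04660.

\bibitem{G} D.~Gromoll, \emph{Differenzierbare Strukturen und Metriken
positiver Kr\"ummung auf Sph\"aren}, Math. Ann. \textbf{164} (1966), 353--371.

\bibitem{H} N.~Hitchin, \emph{Harmonic spinors}, Advances in Math. \textbf{14}
(1974), 1--55.

\bibitem{KM} M.~A.~Kervaire and J.~W.~Milnor, \emph{Groups of homotopy spheres.
I}, Ann. of Math. (2) \textbf{77} (1963), 504--537.

\bibitem{LM} H.~B.~Lawson and M.-L.~Michelsohn, \emph{Spin geometry}, Princeton
Mathematical Series 38, Princeton University Press, 1989.

\bibitem{L} W.~L\"uck, \emph{A basic introduction to surgery theory}, in:
Topology of high-dimensional manifolds (Trieste, 2001), ICTP Lect. Notes 9,
2002, 1--224.

\bibitem{Sm} S.~Smale, \emph{On the structure of manifolds}, Amer. J. Math.
\textbf{84} (1962), 387--399.

\bibitem{W} W.~Wang, \emph{On some Gromoll filtration groups and fundamental
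groups of $\Diff_\partial(D^n)$}, arXiv:2504.04875.

\end{thebibliography}
\end{document}
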